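\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr{B}}
\newcommand{\CB}{\mathscr{CB}}
\newcommand{\wap}{\mathscr{WAP}}
\newcommand{\ap}{\mathscr{AP}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Conjugation at infinity and quotients of function spaces]
{Conjugation at infinity and the size of quotients of the space of weakly almost periodic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-compact locally compact group with compact covering number $\kappa(G)$, and let $\B(G)$ be the uniform closure of its Fourier--Stieltjes algebra. Filali and Galindo embedded $\ell_\infty(\kappa(G))$ isometrically in $\wap(G)/\B(G)$ for $IN$-groups and nilpotent groups. We replace these hypotheses by a condition on conjugation along a single ultrafilter. Together with a construction based on open subgroups, this shows that the quotient contains an isometric copy of:
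\begin{itemize}
\item[--] $\ell_\infty(\kappa(G))$, for every non-$\sigma$-compact $G$ that is metrizable or has $\kappa(G)$ of uncountable cofinality, and under GCH for every non-$\sigma$-compact $G$;
\item[--] $\ell_\infty(\kappa(X))$, for every $E$-set $X\subseteq G$;
\item[--] $\ell_\infty$, for every $G$ that is not $\sigma$-compact or not totally minimal.
\end{itemize}
In particular, locally compact Eberlein groups are $\sigma$-compact and totally minimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a non-compact locally compact group with identity $e$. This paper concerns the first two gaps in the chain of algebras
\[
\ap(G)\oplus C_0(G)\subseteq \B(G)\subseteq \wap(G)\subseteq \CB(G),
\]
whose definitions are recalled below. We measure them by the \emph{compact covering number}: for $X\subseteq G$, $\kappa(X)$ is the least number of compact subsets of $G$ that cover $X$. We first describe what was known.

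\medskip
{\sc Groups with a large quotient.}
Rudin \cite{Ru} and Ramirez \cite{Ra} showed that $\B(G)\neq\wap(G)$ when $G$ is Abelian. Chou \cite{C82} embedded $\ell_\infty$ isometrically in $\wap(G)/\B(G)$ for $IN$-groups and nilpotent groups. Filali and Galindo \cite[Theorems 5.4, 5.6 and 5.7]{FG} enlarged $\ell_\infty$ to $\ell_\infty(\kappa(G))$ for these two classes, and obtained $\ell_\infty(\kappa(Z(G)))$ when the centre $Z(G)$ is not compact. These are the strongest results known to us; see also the account in \cite[Section 2]{C24}.

For a group with an $E$-set $X$, Filali and Galindo improved a theorem of \cite{C75} by embedding $\ell_\infty(\kappa(X))$ isometrically in $\wap_0(G)/C_0(G)$. Their copy in $\wap(G)/(\ap(G)\oplus C_0(G))$ is only isomorphic \cite[Section 4]{FG}, and they obtain none in $\wap(G)/\B(G)$ at this level of generality.

\medskip
{\sc Groups with a trivial quotient.}
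Some hypothesis is necessary, because there are \emph{Eberlein groups}, that is, groups with $\wap(G)=\B(G)$. The Euclidean motion groups and the connected semisimple Lie groups with finite centre are examples \cite{C82,V}. Mayer \cite{M} proved that a connected locally compact group is an Eberlein group if and only if it is totally minimal; see also \cite[Theorem 3.4]{C24}.

\medskip
{\sc The new results.}
All these Eberlein groups are $\sigma$-compact. We show that beyond $\sigma$-compactness no algebraic hypothesis is needed. Write $\chi(G)$ for the least cardinality of a base at $e$.

\begin{theorem}\label{main}
Let $G$ be a non-compact locally compact group and put $\kappa=\kappa(G)$. In each of the following cases there is a linear map $\Psi\colon\ell_\infty(\lambda)\to\wap_0(G)$ such that
\[
\|\Psi(c)\|_\infty=\operatorname{dist}(\Psi(c),\B(G))=\|c\|_\infty\qquad(c\in\ell_\infty(\lambda)).
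\]
\begin{enumerate}
\item[(i)] $\lambda=\kappa$ and $\cf\kappa>\omega$.
\item[(ii)] $\lambda=\kappa>\omega$ and $\chi(G)<\kappa$.
\item[(iii)] $\lambda=\kappa>\omega=\cf\kappa$, and either $\kappa$ has the form $\aleph_{\gamma+\omega}$ or $\nu^{\aleph_1}<\kappa$ for all $\nu<\kappa$.
\item[(iv)] $\omega\le\lambda<\kappa$.
\item[(v)] $\lambda=\kappa(X)$ for an $E$-set $X\subseteq G$.
\item[(vi)] $\lambda=\omega$ and some open subgroup of $G$ is not totally minimal.
\end{enumerate}
In these cases $\ell_\infty(\lambda)$ embeds linearly and isometrically in each of
\begin{equation}\label{four}
\frac{\wap(G)}{\B(G)},\qquad \frac{\wap_0(G)}{\B_0(G)},\qquad
\frac{\wap(G)}{\ap(G)\oplus C_0(G)},\qquad \frac{\wap_0(G)}{C_0(G)}.
\end{equation}
\end{theorem}

Under the generalized continuum hypothesis (GCH), cases (i) and (iii) give $\lambda=\kappa(G)$ for \emph{every} non-$\sigma$-compact group. In ZFC this value is reached for all such groups that are metrizable or have $\kappa(G)<\aleph_{\omega^2}$.

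When $\chi(G)\le\kappa$, the value $\lambda=\kappa$ makes the quotients as large as they can be. Indeed, $G$ then has a dense subset of cardinality $\kappa$, so $\CB(G)$ embeds isometrically in $\ell_\infty(\kappa)$. Each quotient in \eqref{four} therefore contains an isometric copy of $\wap(G)$ itself.

The definitive statement would be that $\wap(G)/\B(G)$ is always either zero or contains $\ell_\infty(\kappa(G))$. We do not prove this in full. Section \ref{s:last} proves it for Lie groups and almost connected groups, and lists the two cases that remain.

\medskip
{\sc Outline.}
As in \cite{Ru,C82,FG}, we look for large product sets inside sets that are sparse enough to carry many weakly almost periodic functions. The approximable interpolation sets of \cite{FGa,FG} are thickened on one side only. We thicken on both sides, which makes uniform continuity automatic in every group, but obliges us to control conjugates of compact sets. Section 2 reduces the problem to combinatorics. Section 3 shows that control along one ultrafilter is enough, and Sections 4 and 5 produce such ultrafilters. Section 6 treats case (iii) by a different construction.

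\subsection{The function algebras}
Our reference is \cite{BJM}. The bounded continuous functions on $G$ form $\CB(G)$. Its subalgebras $C_0(G)$, $\ap(G)$ and $\wap(G)$ consist of the functions that vanish at infinity, are almost periodic, and are weakly almost periodic, respectively. By Grothendieck's criterion, $f\in\CB(G)$ lies in $\wap(G)$ exactly when
\[
\lim_i\lim_j f(a_ib_j)=\lim_j\lim_i f(a_ib_j)
\]
for all sequences for which both sides exist. Such an $f$ is \emph{uniformly continuous}, by which we always mean that $\sup_s|f(xsy)-f(s)|\to0$ as $x,y\to e$.

Let $\mu$ be the two-sided invariant mean on $\wap(G)$, and put $\wap_0(G)=\{f\in\wap(G):\mu(|f|)=0\}$. The coefficients of continuous unitary representations form $B(G)$. Its uniform closure is $\B(G)$, and $\B_0(G)=\B(G)\cap\wap_0(G)$.

\subsection{Notation and combinatorial tools}
An \emph{$IN$-group} has a compact conjugation-invariant neighbourhood of $e$. An \emph{$E$-set} is a non-relatively compact set $X$ such that $\bigcap\{x^{-1}Ux:x\in X\cup X^{-1}\}$ is a neighbourhood of $e$ whenever $U$ is. A group is \emph{totally minimal} if none of its quotients by closed normal subgroups admits a strictly coarser Hausdorff group topology.

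A sequence is \emph{divergent} if it eventually leaves every compact set. A sequence in $G$ that is not relatively compact has a divergent subsequence. For an ultrafilter $p$, ``for $p$-most $t$'' means ``for all $t$ in some member of $p$''. We use three classical theorems.
\begin{itemize}
\item[--] \emph{The canonical Ramsey theorem} \cite{ER}. Any function on the pairs $i<j<\omega$ is, on the pairs from some infinite set, either constant, or an injective function of $i$ alone, or an injective function of $j$ alone, or injective.
\item[--] \emph{The $\Delta$-system lemma} \cite{J}. If $\lambda$ is regular and uncountable, any $\lambda$-indexed family of finite sets has a subfamily, indexed by a set of size $\lambda$, whose pairwise intersections all equal one set, the \emph{root}.
\item[--] \emph{The free set theorem} \cite{H}. If $\lambda$ is uncountable and $F(\alpha)\subseteq\lambda$ is finite for each $\alpha<\lambda$, there is $J\subseteq\lambda$ of size $\lambda$ with $\beta\notin F(\alpha)$ for all distinct $\alpha,\beta\in J$.
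\end{itemize}

\section{Sign patterns and quotients of function spaces}

We first isolate the families of functions that give the embeddings. We then prove a criterion for weak almost periodicity that will be used to build them.

\begin{definition}
A function $f$ on $G$ has an \emph{$m$-pattern} if there are elements $a_\eps$, $\eps\in\{-1,1\}^m$, and $b_1,\dots,b_m$ of $G$ with $f(a_\eps b_j)=\eps_j$ for all $\eps$ and $j$.

For an infinite cardinal $\kappa$, a \emph{$\kappa$-system} is a family $(g_\eta)_{\eta<\kappa}$ of functions of norm one, with $g_\eta g_{\eta'}=0$ for $\eta\ne\eta'$, such that
\begin{enumerate}
\item[(i)] each $g_\eta$ has an $m$-pattern for every $m\ge1$;
\item[(ii)] the pointwise sum $\Psi(c)=\sum_\eta c_\eta g_\eta$ is in $\wap_0(G)$ for every $c\in\ell_\infty(\kappa)$.
\end{enumerate}
\end{definition}

\subsection{The quotients}
The next proof is the averaging over signs familiar from the theory of Sidon sets; compare \cite[Proposition 3.4]{C82}.

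\begin{theorem}\label{isom}
For every $\kappa$-system, $\|\Psi(c)\|_\infty=\operatorname{dist}(\Psi(c),\B(G))=\|c\|_\infty$. Hence $\Psi$ induces a linear isometry of $\ell_\infty(\kappa)$ into each space in \eqref{four}.
\end{theorem}

\begin{proof}
Clearly $\|\Psi(c)\|_\infty=\|c\|_\infty$. Fix $\eta$ and an $m$-pattern of $g_\eta$. With $\mathbb E$ denoting the average over $\eps$, put
\[
\Lambda(f)=\mathbb E\,\frac1m\sum_{j=1}^m\eps_jf(a_\eps b_j).
\]
Then $\|\Lambda\|\le1$ and $\Lambda(\Psi(c))=c_\eta$. If $\phi(s)=\langle\pi(s)u,v\rangle$ with $\pi$ unitary, then
\[
|\Lambda(\phi)|\le\|v\|\,\mathbb E\Big\|\frac1m\sum_j\eps_j\pi(b_j)u\Big\|\le\frac{\|u\|\,\|v\|}{\sqrt m}.
\]
Letting $m\to\infty$ gives $\|\Psi(c)-\phi\|_\infty\ge|c_\eta|$, which proves the first assertion. The second follows because every denominator in \eqref{four} lies in $\B(G)$.
\end{proof}

\begin{remark}
For a uniformly bounded representation on a Banach space of Rademacher type $r>1$, the same computation gives $\Lambda(\phi)=O(m^{1/r-1})$. So $\Psi(c)$ is also at distance $\|c\|_\infty$ from the set of coefficients of all such representations.
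\end{remark}

\begin{lemma}\label{assemble}
Let $\kappa$ be infinite, and let $(f_\alpha)$ be functions of norm one with $f_\alpha f_\beta=0$ for $\alpha\neq\beta$. Suppose that, for every $m$, at least $\kappa$ of them have an $m$-pattern. Suppose also that all sums $\sum c_\alpha f_\alpha$ with bounded coefficients lie in $\wap(G)$, and in $\wap_0(G)$ if $\kappa=\omega$. Then $G$ has a $\kappa$-system.
\end{lemma}

\begin{proof}
Enumerate the pairs $(\eta,m)$, where $\eta<\kappa$ and $m\ge1$, in order type $\kappa$. Choose recursively distinct indices $\alpha(\eta,m)$ such that $f_{\alpha(\eta,m)}$ has an $m$-pattern, and put $g_\eta=\sum_m f_{\alpha(\eta,m)}$. If $\kappa=\omega$ we are done.

Otherwise split $\kappa$ into uncountably many sets $J$ of size $\kappa$. The functions $|\sum_{\eta\in J}g_\eta|$ lie in $\wap(G)$, and any finitely many of them have sum at most $1$. So one of them has mean zero, and the corresponding family $(g_\eta)_{\eta\in J}$ is a $\kappa$-system.
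\end{proof}

\begin{lemma}\label{lift}
Let $H$ be an open subgroup of $G$ and $N$ a closed normal subgroup of $H$. If $H/N$ has a $\kappa$-system, so does $G$.
\end{lemma}

\begin{proof}
Compose with the quotient map and extend by zero. Both operations preserve norms, products, pointwise sums and patterns. Both preserve membership of $\wap_0$; see the proof of \cite[Lemma 5.5]{FG}.
\end{proof}

\subsection{Triangular families}
Call a well-ordered family $(Y_\alpha)$ of subsets of $G$ \emph{triangular} if
\[
Y_\alpha\cap Z_\alpha Z_\alpha^{-1}Z_\alpha=\emptyset\quad\text{for all }\alpha,\qquad\text{where }Z_\alpha=\bigcup_{\beta<\alpha}Y_\beta .
\]
Its members are then pairwise disjoint, and $(Y_\alpha^{-1})$ is triangular too.

\begin{lemma}\label{ramsey}
Let $(Y_\alpha)$ be triangular and suppose that $a_ib_j\in Y_{\alpha(i,j)}$ for all $i<j<\omega$. After passing to a common subsequence, $\alpha(i,j)$ is constant, or an injective function of $i$ alone, or an injective function of $j$ alone.
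\end{lemma}

\begin{proof}
By the canonical Ramsey theorem, we need only exclude that $\alpha$ is injective. Suppose it is. Among the four pairs in $\{0,1\}\times\{2,3\}$, let $(i,j)$ give the largest value and let $(i',j')$ be the opposite pair. Then $a_ib_j=(a_ib_{j'})(a_{i'}b_{j'})^{-1}(a_{i'}b_j)$ contradicts triangularity.
\end{proof}

We shall combine this with a simple observation. If $\lim_i\lim_jf(a_ib_j)$ exists and is not zero, then $f(a_ib_j)\ne0$ for all $i<j$ along a common subsequence. The other iterated limit is reduced to this one by passing to the function $s\mapsto f(s^{-1})$ and the sequences $(b_j^{-1})$, $(a_i^{-1})$.

Put $W(Y)=YY^{-1}\cup Y^{-1}Y$. The next lemma is a variant of the known results on $t$-sets and translation-compact sets \cite{C82,FGa}.

\begin{lemma}\label{thin}
Let $(Y_\alpha)$ be a triangular family of compact subsets of a non-compact group $G$, with union $Z$. Suppose that $\bigcup_i\bigcap_{j>i}W(Y_{\alpha_j})$ is relatively compact for every sequence $(\alpha_j)$ of distinct indices. Then:
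\begin{enumerate}
\item[(i)] there are no divergent sequences $(a_i)$, $(b_j)$ with $a_ib_j\in Z$ for all $i<j$;
\item[(ii)] every bounded uniformly continuous $f$ vanishing off $Z$ is in $\wap_0(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{ramsey} to such sequences. Since $(a_0b_j)$ diverges, $\alpha(0,j)$ is not constant. Hence $\alpha(i,j)=\alpha_j$, with the $\alpha_j$ distinct. Then $a_ia_0^{-1}=(a_ib_j)(a_0b_j)^{-1}\in W(Y_{\alpha_j})$ for all $j>i$. This contradicts the divergence of $(a_i)$.

(ii) Suppose that both iterated limits of $f(a_ib_j)$ exist. If $(a_i)$ is relatively compact, a subsequence of the functions $f(a_i\,\cdot)$ converges uniformly, and the limits agree. The same applies to $(b_j)$. Otherwise we may assume that both sequences diverge, and both limits are zero by (i), applied to $Z$ and to $Z^{-1}$. Thus $f\in\wap(G)$.

By the Eberlein--\v Smulian theorem there is a divergent sequence $(b_j)$ such that $|f|(\cdot\,b_j)$ converges weakly to some $h$. By (i), $h(a_i)\to0$ for every divergent $(a_i)$, so $h\in C_0(G)$. Therefore $\mu(|f|)=\mu(h)=0$.
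\end{proof}

\section{Steady ultrafilters}

This section contains the main construction, Theorem \ref{core}.

Let $p$ be an ultrafilter on the set $G$. Put $p^{-1}=\{X^{-1}:X\in p\}$ and $\kappa(p)=\min\{\kappa(X):X\in p\}$. Thus $\kappa(p)$ is infinite exactly when $p$ contains no compact set. For $C\subseteq G$, let $L_p(C)$ be the set of those $x\in G$ such that each neighbourhood of $x$ meets $tCt^{-1}$ for $p$-most $t$. This set is closed, and a compact set that misses it also misses $tCt^{-1}$ for $p$-most $t$.

Non-compact limits of this kind underlie the Mautner phenomenon, which forces weakly almost periodic functions on semisimple groups to be scarce. We ask for the opposite behaviour.

\begin{definition}
The ultrafilter $p$ is \emph{steady} if $L_p(C)$ and $L_{p^{-1}}(C)$ are compact for every compact $C\subseteq G$.
\end{definition}

\begin{lemma}\label{onenbhd}
If $L_p(U)$ and $L_{p^{-1}}(U)$ are compact for one neighbourhood $U$ of $e$, then $p$ is steady.
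\end{lemma}

\begin{proof}
Write a compact set $C$ as a finite union of sets $C_i$ with $C_i^{-1}C_i\subseteq U$. Since $p$ is an ultrafilter, $L_p(C)=\bigcup_iL_p(C_i)$. If $x,y\in L_p(C_i)$, then $x^{-1}y\in L_p(U)$. So each $L_p(C_i)$ lies in a translate of $L_p(U)$. The same argument applies to $p^{-1}$.
\end{proof}

Fix a compact symmetric neighbourhood $U$ of $e$. A \emph{block of order $m$} is a compact set
\[
Y=\bigcup_{i=1}^{2^m}\bigcup_{j=1}^m Ua_ib_jU
\]
in which the $m2^m$ sets $Ua_ib_jU$ are pairwise disjoint. The essential feature of the next lemma is that $Q$ does not depend on $m$.

\begin{lemma}\label{block}
Let $p$ be steady, with $\kappa(p)$ infinite. There is a compact set $Q$ with the following property. For every $m\ge1$, every compact $D\subseteq G$ and every $M\subseteq G$ with $\kappa(M)<\kappa(p)$, some block $Y$ of order $m$ satisfies
\[
Y\cap M=\emptyset\qquad\text{and}\qquad W(Y)\cap D\subseteq Q.
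\]
\end{lemma}

\begin{proof}
For each compact $C$, fix a compact neighbourhood $C^\sharp$ of $L_p(C)\cup L_{p^{-1}}(C)$. For all compact sets $C$ and $C'$ we then have
\begin{equation}\label{sharp}
(tCt^{-1}\cup t^{-1}Ct)\cap C'\subseteq C^\sharp\quad\text{for $p$-most }t.
\end{equation}
Put $V=U^2$, and let $Q$ be a compact neighbourhood of $UV^{\sharp\sharp}U$. Remove the interior of $Q$ from $D$; it then suffices to obtain $W(Y)\cap D=\emptyset$. The compact set $E=UDU$ now misses $V^{\sharp\sharp}$. Put $E'=E\cup V$.

Choose $a_1,\dots,a_{2^m}$ one after another so that
\begin{align}
a_iV^\sharp a_i^{-1}\cap E&=\emptyset, & a_i^{-1}Va_i\cap E^\sharp&\subseteq V^\sharp,\label{A1}\\
a_iV^\sharp a_{i'}^{-1}\cap E'&=\emptyset, & a_i^{-1}Va_{i'}\cap E^\sharp&=\emptyset\qquad(i\ne i').\label{A2}
\end{align}
This is possible: \eqref{A1} holds for $p$-most choices by \eqref{sharp}, and \eqref{A2} excludes only a compact set at each step.

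Next choose $b_1,\dots,b_m$ one after another so that, for all $i$ and $i'$,
\begin{gather}
b_jVb_j^{-1}\cap a_i^{-1}E'a_{i'}\subseteq V^\sharp,\label{B1}\\
b_jEb_j^{-1}\cap a_i^{-1}Va_{i'}\subseteq E^\sharp,\qquad b_j^{-1}V^\sharp b_j\cap E=\emptyset,\label{B2}\\
a_ib_jVb_{j'}^{-1}a_{i'}^{-1}\cap E'=\emptyset,\qquad b_j^{-1}a_i^{-1}Va_{i'}b_{j'}\cap E=\emptyset\qquad(j\ne j'),\label{B3}
\end{gather}
and $b_j\notin a_i^{-1}UMU$. Again \eqref{B1} and \eqref{B2} hold for $p$-most choices. The other requirements exclude a set of covering number less than $\kappa(p)$.

Let $t=a_ib_j$ and $t'=a_{i'}b_{j'}$. We claim that $tVt'^{-1}$ and $t^{-1}Vt'$ miss $E$, and that $tVt'^{-1}$ misses $V$ when $(i,j)\neq(i',j')$. For $j\ne j'$ this is \eqref{B3}, so let $j=j'$.

If $y\in tVt'^{-1}\cap E'$, then $y\in a_iV^\sharp a_{i'}^{-1}$ by \eqref{B1}. Hence $i=i'$ by \eqref{A2}, and $y\notin E$ by \eqref{A1}.

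If $y\in t^{-1}Vt'\cap E$, then $x=b_jyb_j^{-1}$ lies in $a_i^{-1}Va_{i'}\cap E^\sharp$ by \eqref{B2}. Hence $i=i'$ by \eqref{A2}, and $x\in V^\sharp$ by \eqref{A1}. But then $y\in b_j^{-1}V^\sharp b_j\cap E$, which is empty. This proves the claim.

By the claim, the sets $Ua_ib_jU$ are pairwise disjoint and their union $Y$ satisfies $W(Y)\cap D=\emptyset$. The last requirement on the $b_j$ gives $Y\cap M=\emptyset$.
\end{proof}

\begin{theorem}\label{core}
If a locally compact group $G$ has a steady ultrafilter $p$ with $\kappa=\kappa(p)$ infinite, then $G$ has a $\kappa$-system.
\end{theorem}

\begin{proof}
Partition $G$ into relatively compact \emph{cells} so that each compact set meets only finitely many. To do so, write a $\sigma$-compact open subgroup as an increasing union of relatively compact open sets, take successive differences, and translate them to each coset. For a block $Y$, let $w(Y)$ be the finite set of cells that meet $W(Y)\setminus Q$.

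Call a family of blocks \emph{large} if every $M$ with $\kappa(M)<\kappa$ is missed by one of its members. Put $\delta=\cf\kappa$. A union of fewer than $\delta$ families that are not large is not large. By Lemma \ref{block}, for each finite set $F$ of cells, the blocks of order $m$ with $w(Y)\cap F=\emptyset$ form a large family.

\smallskip
\emph{Step 1: unavoidable cells.} We find families $\mathcal F_m$ of blocks of order $m$, and pairwise disjoint finite sets $r_m$ of cells, such that
\begin{equation}\label{large}
\{Y\in\mathcal F_m: w(Y)\cap F\subseteq r_m\}\ \text{ is large whenever }|F|<\delta.
\end{equation}
If $\delta=\omega$, take all blocks of order $m$ and $r_m=\emptyset$.

If $\delta>\omega$, proceed by recursion on $m$. The blocks of order $m$ for which $w(Y)$ misses all earlier $r_k$ form a large family. Pass to a large subfamily on which $|w(Y)|$ is constant. Let $r_m$ be a maximal set of cells such that the members with $r_m\subseteq w(Y)$ still form a large family, and let $\mathcal F_m$ be that family. For a cell $c\notin r_m$, the family $\{Y\in\mathcal F_m:c\in w(Y)\}$ is not large, by maximality. This gives \eqref{large}.

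\smallskip
\emph{Step 2: selection of blocks.} If $\delta=\omega$, put $m(\xi)=\xi+1$ for $\xi<\delta$. Otherwise let $m(\xi)$, $\xi<\delta$, take each positive integer value $\delta$ times. At stage $\xi$ we choose a non-empty family $\mathcal G_\xi\subseteq\mathcal F_{m(\xi)}$ of fewer than $\kappa$ blocks, and a finite set $\rho_\xi$ of cells. The blocks, in the order of their choice, will form a triangular family, and each $Y\in\mathcal G_\xi$ will satisfy:
\begin{enumerate}
\item[(a)] $|w(Y)|$ depends only on $\xi$;
\item[(b)] $w(Y)\cap\rho_{\xi'}\subseteq r_{m(\xi)}$ for $\xi'<\xi$;
\item[(c)] $w(Y)\cap w(Y')\subseteq\rho_\xi$ for $Y'\in\mathcal G_{\xi'}$ and $\xi'<\xi$.
\end{enumerate}
Fewer than $\kappa$ blocks precede stage $\xi$. By \eqref{large}, the members of $\mathcal F_{m(\xi)}$ that satisfy (b) form a large family. So any triangular family of fewer than $\kappa$ blocks can be prolonged by one of them.

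If $\kappa$ is regular, add one such block $Y$, and put $\mathcal G_\xi=\{Y\}$ and $\rho_\xi=w(Y)$.

If $\kappa$ is singular, fix in advance cardinals $(\kappa_\xi)_{\xi<\delta}$ increasing to $\kappa$. At stage $\xi$ take a regular uncountable $\lambda<\kappa$ that exceeds both $\kappa_\xi$ and the number of earlier blocks. Add $\lambda$ blocks satisfying (b), one at a time. Keep $\lambda$ of them whose sets $w(Y)$ have equal size and form a $\Delta$-system, and let $\rho_\xi$ be its root. The sets $w(Y)\setminus\rho_\xi$ are disjoint, so fewer than $\lambda$ of these blocks violate (c). Discard those and let $\mathcal G_\xi$ consist of the rest. Discarding blocks preserves triangularity.

In both cases, for every $m$ we have selected $\kappa$ blocks of order at least $m$.

\smallskip
\emph{Step 3: the selected blocks satisfy the hypothesis of Lemma \ref{thin}.} Fix a cell $c$, and consider the stages $\xi$ at which $c\in w(Y)$ for some $Y\in\mathcal G_\xi$. At the second such stage, $c\in\rho_\xi$ by (c). At every later one, $c\in r_{m(\xi)}$ by (b), and this determines $m(\xi)$. So $c$ belongs to $w(Y)$ for selected blocks of at most three different orders. Moreover, $|w(Y)|$ is constant on the selected blocks of a given order, by (a) if $\delta=\omega$ and by Step 1 otherwise.

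Let $(Y_j)$ be a sequence of selected blocks, and put $S=\bigcup_i\bigcap_{j>i}W(Y_j)$. If the orders are unbounded, then $S\subseteq Q$. If they are bounded, then $|w(Y_j)|\le n$ for some $n$ and all $j$, so $S\setminus Q$ meets at most $n$ cells. Either way $S$ is relatively compact.

\smallskip
\emph{Step 4: the functions.} Take a continuous $\varphi\colon G\to[0,1]$ that vanishes off $U$, with $\varphi(e)=1$. For $t\in G$ put
\[
h_t(s)=\sup\{\varphi(u)\varphi(v):u,v\in G,\ utv=s\}.
\]
Then $0\le h_t\le h_t(t)=1$, the function $h_t$ vanishes off $UtU$, and
\[
|h_t(xsy)-h_t(s)|\le\|\varphi(x\,\cdot)-\varphi\|_\infty+\|\varphi(\cdot\,y)-\varphi\|_\infty .
\]
The bound is independent of $t$ and $s$. Hence any sum $\sum c_th_t$ with bounded coefficients and pairwise disjoint sets $UtU$ is uniformly continuous.

For a selected block $Y$ of order $m$, index its elements $a_i$ by $\eps\in\{-1,1\}^m$ and put $f_Y=\sum_{\eps,j}\eps_jh_{a_\eps b_j}$. This function has norm one, vanishes off $Y$, and has a $k$-pattern for every $k\le m$. By Lemma \ref{thin}, all sums $\sum c_Yf_Y$ with bounded coefficients lie in $\wap_0(G)$. Lemma \ref{assemble} completes the proof.
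\end{proof}

The hypothesis of Theorem \ref{core} has an exact counterpart in the compact semitopological semigroup $G^{\wap}$, the spectrum of $\wap(G)$. Put $G^*=G^{\wap}\setminus G$. The points of $G^*$ outside the closure of $G^*G^*$ are the \emph{strongly prime} points, studied through interpolation sets in \cite{FGp}.

\begin{proposition}
The group $G$ has a steady ultrafilter with $\kappa(p)$ infinite if and only if $G^*G^*$ is not dense in $G^*$. In particular, one strongly prime point forces a copy of $\ell_\infty$ in each space in \eqref{four}.
\end{proposition}

\begin{proof}
Given such an ultrafilter, extend the function $f=\sum f_Y$ of Step 4 to $G^{\wap}$. It has $m$-patterns for all $m$, so $f\notin\B(G)$ by the proof of Theorem \ref{isom}. In particular it does not vanish identically on $G^*$. Suppose that $f(xy)\neq0$ with $x,y\in G^*$. By separate continuity we can choose a divergent $(a_i)$ with $f(a_iy)\neq0$, and then a divergent $(b_j)$ with $f(a_ib_j)\ne0$ for $i<j$. This contradicts Lemma \ref{thin}(i), so $f$ vanishes on $G^*G^*$.

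Conversely, let $f\in C(G^{\wap})$ vanish on $G^*G^*$, with $f(x)=1$ for some $x\in G^*$. Let $p$ be an ultrafilter on $G$ converging to $x$; it contains no compact set. Choose a symmetric neighbourhood $O$ of $e$ with $|f(usv)-f(s)|\le1/2$ for $u,v\in O$ and $s\in G$. If $a\in L_p(O)$, then $at\in OtO$ for $p$-most $t$, so $|f(ax)|\ge1/2$. The set $\{a\in G^{\wap}:|f(ax)|\ge1/2\}$ is compact and lies in $G$. Hence $L_p(O)$ is compact. The same argument with $f(xa)$ handles $p^{-1}$, and Lemma \ref{onenbhd} applies.
\end{proof}

\section{The quotients for $E$-groups and non-minimal groups}

We now look for steady ultrafilters. If $X$ is not relatively compact, the sets $X\setminus M$ with $\kappa(M)<\kappa(X)$ form a filter base. So $X$ belongs to an ultrafilter $p$ with $\kappa(p)=\kappa(X)$.

\begin{theorem}\label{Egroups}
Let $X\subseteq G$ be not relatively compact. Suppose that $\bigcup\{xOx^{-1}:x\in X\cup X^{-1}\}$ is relatively compact for some neighbourhood $O$ of $e$. Then $G$ has a $\kappa(X)$-system. This applies to every $E$-set, and to $X=G$ in a non-compact $IN$-group.
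\end{theorem}

\begin{proof}
By Lemma \ref{onenbhd}, every ultrafilter containing $X$ is steady, and Theorem \ref{core} applies. For an $E$-set take $O=\bigcap\{x^{-1}Ux:x\in X\cup X^{-1}\}$, with $U$ a compact neighbourhood of $e$.
\end{proof}

This contains \cite[Theorems 5.4 and 5.6]{FG}. With Lemma \ref{lift} it also contains \cite[Theorem 5.7]{FG}, because some factor of the upper central series of a non-compact nilpotent group $G$ has covering number $\kappa(G)$.

\begin{theorem}\label{minimal}
If some open subgroup of $G$ is not totally minimal, then $G$ has an $\omega$-system.
\end{theorem}

\begin{proof}
By Lemma \ref{lift}, we may assume that $G$ admits a strictly coarser Hausdorff group topology $\tau$. Take an ultrafilter $p$ that converges to $e$ in $\tau$ but not in $G$. If $p$ contained a compact set, it would converge in $G$, and its limit would be $e$ because $\tau$ is Hausdorff. So $\kappa(p)$ is infinite.

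Let $C$ be compact, let $x\notin C$, and let $O$ be a compact neighbourhood of $x$ that misses $C$. Both sets are $\tau$-compact, so $NCN^{-1}\cap O=\emptyset$ for some $\tau$-neighbourhood $N$ of $e$. Since $N$ belongs to both $p$ and $p^{-1}$, we get $L_p(C)\cup L_{p^{-1}}(C)\subseteq C$. Thus $p$ is steady, and Theorem \ref{core} applies.
\end{proof}

\section{The quotients for groups that are not $\sigma$-compact}

In these groups steady ultrafilters exist for reasons of cardinality alone.

\begin{theorem}\label{big}
Let $G$ be a locally compact group with $\kappa=\kappa(G)>\omega$.
\begin{enumerate}
\item[(i)] If $\lambda\le\kappa$ and $\cf\lambda>\omega$, then $G$ has a $\lambda$-system.
\item[(ii)] If $\chi(G)<\kappa$, then $G$ has a $\kappa$-system.
\end{enumerate}
\end{theorem}

\begin{proof}
The identity component is $\sigma$-compact. Dividing by it therefore preserves $\kappa$, and does not increase $\chi$. By Lemma \ref{lift} we may assume that $G$ is totally disconnected. By van Dantzig's theorem it has a compact open subgroup $K$, and $|G:K|=\kappa$.

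(i) Let $d(t)$ be the finite number of left cosets of $K$ that meet $tKt^{-1}\cup t^{-1}Kt$. Take $\lambda$ elements in distinct left cosets. Since $\cf\lambda>\omega$, the function $d$ has a constant value $n$ on a set $X$ of $\lambda$ of them. Take $p\ni X$ with $\kappa(p)=\lambda$. The cosets are open, so $L_p(K)\cup L_{p^{-1}}(K)$ meets at most $n$ of them. Hence $p$ is steady, and Theorem \ref{core} applies.

(ii) By (i) we may assume that $\kappa$ is singular. For compact $D$ put
\[
X_D=\{s\in G:(sKs^{-1}\cup s^{-1}Ks)\cap D\subseteq K\}.
\]
We claim that $\kappa(X_D)=\kappa$. Let $\lambda$ be regular and uncountable, with $\chi(G)<\lambda<\kappa$. Take $t_\alpha$, $\alpha<\lambda$, in distinct left cosets of $K$, and put $K_\alpha=t_\alpha Kt_\alpha^{-1}$. We pass three times to a subfamily of size $\lambda$.

First, $K$ has fewer than $\lambda$ open subgroups, so we may assume that $K\cap K_\alpha$ is a fixed subgroup $K'$. Second, each $K_\alpha$ is a finite union of left cosets of $K'$, so by the $\Delta$-system lemma we may assume that $K_\alpha\cap K_\beta$ is a fixed set $R$ for $\alpha\ne\beta$. Third, the sets $K_\beta\setminus R$ are pairwise disjoint unions of cosets of $K'$, so each compact set $t_\alpha Dt_\alpha^{-1}$ meets only finitely many of them. By the free set theorem we may assume that
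\[
t_\alpha Dt_\alpha^{-1}\cap K_\beta\subseteq R\subseteq K_\alpha\qquad(\alpha\ne\beta).
\]
For $s=t_\alpha^{-1}t_\beta$ this says that $D\cap sKs^{-1}\subseteq K$. Exchanging $\alpha$ and $\beta$ gives $D\cap s^{-1}Ks\subseteq K$, so $s\in X_D$. With $\alpha$ fixed, these elements lie in $\lambda$ different left cosets of $K$. The claim follows.

Since $X_D\cap X_{D'}=X_{D\cup D'}$, the sets $X_D\setminus M$ with $\kappa(M)<\kappa$ form a filter base. An ultrafilter $p$ containing them has $\kappa(p)=\kappa$ and $L_p(K)\cup L_{p^{-1}}(K)\subseteq K$. Apply Lemma \ref{onenbhd} and Theorem \ref{core}.
\end{proof}

\begin{remark}
For an infinite set $I$, let $G=(\bigoplus_I\mathbb Z/3\mathbb Z)\rtimes K$, where the direct sum is discrete and $K=\{-1,1\}^I$ acts coordinatewise. If $v_i\neq0$, conjugating the $i$th sign change by $(v,k)$ produces a non-zero vector supported at $i$. Every neighbourhood of $e$ contains all but finitely many of these sign changes. Hence $G$ has no $E$-set and is not an $IN$-group. Its centre is trivial. Nevertheless $d$ is bounded on the generators of the summands, so the proof of (i) gives a $\kappa(G)$-system for every infinite $I$.
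\end{remark}

\section{The quotients when $\kappa(G)$ has countable cofinality}

Let now $\kappa>\omega=\cf\kappa$. The pigeonhole argument of Theorem \ref{big}(i) is no longer available, and we replace compact blocks by open subgroups.

\begin{lemma}\label{glue}
Let $H$ be an open subgroup of $G$, and let $R_1,R_2,\dots$ be subgroups with $R_n\cap R_k=H$ for $n\ne k$. Suppose that the subgroups $A_\alpha$ and the integers $n(\alpha)$, $\alpha<\kappa$, satisfy
\begin{equation}\label{indep}
A_\alpha\cap\Big\langle\bigcup_nR_n\cup\bigcup_{\beta<\alpha}A_\beta\Big\rangle=R_{n(\alpha)} .
\end{equation}
Let $f_\alpha\in\wap(G)$ be uniformly bounded. Assume that $f_\alpha$ is invariant under left and right translation by $R_{n(\alpha)}$ and vanishes off $Y_\alpha=A_\alpha\setminus R_{n(\alpha)}$. Then $f=\sum f_\alpha\in\wap(G)$.
\end{lemma}

\begin{proof}
By \eqref{indep}, the family $(Y_\alpha)$ is triangular, and $A_\alpha\cap A_\beta=R_{n(\alpha)}\cap R_{n(\beta)}$ for $\alpha\ne\beta$. In particular $f=f_\alpha$ on $A_\alpha$. The function $f$ is bounded, and it is continuous because it is $H$-invariant.

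Suppose that the iterated limits of $f(a_ib_j)$ exist and differ. By symmetry we may assume that $\lim_i\lim_jf(a_ib_j)\neq0$. After passing to a subsequence, $a_ib_j\in Y_{\alpha(i,j)}$ for $i<j$, with $\alpha(i,j)$ as in Lemma \ref{ramsey}.

If $\alpha(i,j)$ is a constant $\alpha$, then $a_ia_0^{-1}\in A_\alpha$ for all $i$. So $a_ib_j\in A_\alpha$ for all $i$ and all $j\ge1$. The limits then agree, since $f_\alpha\in\wap(G)$.

Otherwise $\alpha(i,j)$ is $\alpha_j$ or $\alpha_i$, for a sequence $(\alpha_k)$ of distinct indices. We may assume that the $n(\alpha_k)$ are all equal or all distinct. Then $A_{\alpha_k}\cap A_{\alpha_l}$ is one and the same subgroup $R$ for all $k\ne l$, and each $f_{\alpha_k}$ is $R$-invariant on both sides.

If $\alpha(i,j)=\alpha_j$, then $a_ia_0^{-1}\in A_{\alpha_{i+1}}\cap A_{\alpha_{i+2}}=R$. So $f(a_ib_j)=f(a_0b_j)$ for all $i$ and all $j\ge1$. If $\alpha(i,j)=\alpha_i$, then $b_k^{-1}b_j\in A_{\alpha_0}\cap A_{\alpha_1}=R$ for $j,k\ge2$. So $f(a_ib_j)=f(a_ib_{i+2})$ for all $i$ and all $j\ge2$. In both cases the limits agree, a contradiction.
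\end{proof}

To find such subgroups we need a covering property of $\kappa$. Let $\theta$ be an infinite cardinal. A family $\mathcal P$ of subsets of a set $\Omega$, each of size at most $\theta$, is \emph{$\theta$-stationary} if the following holds: whenever $F$ assigns to each finite $E\subseteq\Omega$ a set $F(E)\subseteq\Omega$ of size at most $\theta$, some $P\in\mathcal P$ contains $F(E)$ for all finite $E\subseteq P$. Intersecting with a subset of $\Omega$ gives a $\theta$-stationary family on that subset. Consider the condition:
\begin{enumerate}
\item[(S)] There is a regular uncountable $\theta<\kappa$ such that arbitrarily large cardinals $\nu<\kappa$ carry a $\theta$-stationary family of size at most $\nu$.
\end{enumerate}
The next lemma is standard.

\begin{lemma}\label{S}
Condition {\rm(S)} holds if $\lambda^{\aleph_1}<\kappa$ for all $\lambda<\kappa$. It also holds if $\kappa=\aleph_{\gamma+\omega}$.
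\end{lemma}

\begin{proof}
In the first case take $\theta=\aleph_1$, $\nu=\lambda^{\aleph_1}$, and all subsets of $\nu$ of size at most $\theta$.

In the second take $\theta=\aleph_{\gamma+1}$, and argue by induction on $\nu=\theta,\theta^+,\dots$. On $\theta$ use the family $\{\theta\}$. Any $F$ on $\nu^+$ leaves some ordinal $\zeta<\nu^+$ closed. So the union of families chosen on each $\zeta<\nu^+$ is $\theta$-stationary on $\nu^+$.
\end{proof}

\begin{theorem}\label{singular}
Let $G$ be a locally compact group with $\kappa=\kappa(G)>\omega=\cf\kappa$. If $\kappa$ satisfies {\rm(S)}, then $G$ has a $\kappa$-system.
\end{theorem}

\begin{proof}
Fix a $\sigma$-compact open subgroup $G_1$. All subgroups in this proof contain $G_1$, and are therefore open. The \emph{size} of a subgroup $N$ is $\max(\omega,|N:G_1|)=\max(\omega,\kappa(N))$. For infinite $\lambda$, the subgroup generated by at most $\lambda$ elements and at most $\lambda$ subgroups of size at most $\lambda$ has size at most $\lambda$.

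Take $\theta$, and cardinals $\theta\le\nu_1<\nu_2<\cdots$ with supremum $\kappa$, as in (S). Call a subgroup \emph{small} if its size is less than $\theta$. A \emph{chain} is a non-decreasing transfinite sequence of subgroups with unions at limit stages. A \emph{club} is a closed unbounded subset of $\theta$.

A finite set $T$ is \emph{free over} $N$ if $t\notin\langle N,T\setminus\{t\}\rangle$ for each $t\in T$. If $N$ has size less than $\kappa$, such sets exist with any number $k$ of elements. Indeed, since $\kappa$ is a limit cardinal, there are subgroups $N=N_0\subset\dots\subset N_k$ of strictly increasing sizes. For $i=k,\dots,1$ in turn, choose $t_i\in N_i\setminus\langle N_{i-1},t_{i+1},\dots,t_k\rangle$.

Call a small subgroup $R$ \emph{$n$-rich} if, for every subgroup $N\supseteq R$ of size at most $\nu_n$, there is a set $T$ of $2^n+n$ elements, free over $R$, with $\langle R,T\rangle\cap N=R$.

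\smallskip
\textbf{Claim 1.} \emph{Let $(H_\xi)_{\xi<\theta}$ be a chain of small subgroups with union $H_*$, and let $n\ge1$. For all $\xi$ in some club, there is an $n$-rich $R$ with $R\cap H_*=H_\xi$.}

Put $\nu=\nu_n$. We make three choices in advance. For each small $R$ that is not $n$-rich, fix a subgroup $N(R)$ witnessing this. For each subgroup $P$ of size at most $\theta$, fix a chain $(P_\xi)_{\xi<\theta}$ of small subgroups with union $P$. For each subgroup $N$ of size at most $\nu$, fix a $\theta$-stationary family on $N/G_1$ of size at most $\nu$, and let $\mathcal P(N)$ be the set of subgroups $P$ such that $P/G_1$ belongs to it.

Build a chain $(N_\zeta)_{\zeta<\nu^+}$ of subgroups of size at most $\nu$, starting from $N_0=H_*$. Require $N_{\zeta+1}$ to contain $N(P_\xi)$ whenever $P\in\mathcal P(N_\zeta)$ and $P_\xi$ is not $n$-rich. The union $N_*$ of this chain has size at most $\nu^+<\kappa$. Choose a set $T$ of $2^n+n$ elements that is free over $N_*$.

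For $R\subseteq N_*$ put $R'=\langle R,T\rangle\cap N_*$. This operation does not increase size and commutes with directed unions. Closing off in $\omega$ steps, we find $\zeta$ with $N_\zeta'=N_\zeta$. For a finite set $E\subseteq N_\zeta/G_1$, put $F(E)=\langle H_*,\bigcup E\rangle'/G_1$. Stationarity gives $P\in\mathcal P(N_\zeta)$ with $H_*\subseteq P=P'$.

Since $\theta$ is regular and uncountable, the equalities $P_\xi'=P_\xi$ and $P_\xi\cap H_*=H_\xi$ both hold on a club. For such $\xi$, the subgroup $P_\xi$ is $n$-rich. Otherwise $N(P_\xi)\subseteq N_*$, whence $\langle P_\xi,T\rangle\cap N(P_\xi)=P_\xi$, contrary to the choice of $N(P_\xi)$. This proves Claim 1.

\smallskip
\textbf{Claim 2.} \emph{There is a small $H$ such that, for every $n$ and every small $N\supseteq H$, some $n$-rich $R$ satisfies $R\cap N=H$.}

If not, we can build a chain $(H_\xi)_{\xi<\theta}$ of small subgroups, and integers $n_\xi$, such that no $n_\xi$-rich $R$ has $R\cap H_{\xi+1}=H_\xi$. The countably many clubs of Claim 1 have a common point $\xi$. For this $\xi$, some $n_\xi$-rich $R$ has $R\cap H_*=H_\xi$, which is a contradiction.

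\smallskip
By Claim 2, choose successively $n$-rich subgroups $R_n$ with
\[
R_n\cap\langle H,R_1,\dots,R_{n-1}\rangle=H.
\]
For $\alpha<\kappa$ let $n(\alpha)$ be the least $n$ with $\alpha<\nu_n$. We define small subgroups $A_\alpha$ by recursion. Put $n=n(\alpha)$. The subgroup generated by all the $R_k$ and the earlier $A_\beta$ has size at most $\nu_n$. Since $R_n$ is $n$-rich, there is a set
\[
T=\{a_\eps:\eps\in\{-1,1\}^n\}\cup\{b_1,\dots,b_n\}
\]
of $2^n+n$ elements, free over $R_n$, such that $A_\alpha=\langle R_n,T\rangle$ satisfies \eqref{indep}.

Put $P_{\eps,j}=\langle R_n,a_\eps,b_j\rangle$. By freeness, $a_\eps b_j\in P_{\eps',j'}$ only if $(\eps',j')=(\eps,j)$. Define
\[
f_\alpha=\sum_{\eps,j}\eps_j\,1_{P_{\eps,j}}\prod_{(\eps',j')\neq(\eps,j)}\big(1-1_{P_{\eps',j'}}\big).
\]
Indicators of open subgroups are positive definite, so $f_\alpha\in B(G)$. This function has norm one, is $R_n$-invariant on both sides, and vanishes off $A_\alpha\setminus R_n$. Also $f_\alpha(a_\eps b_j)=\eps_j$.

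For every $m$ there are $\kappa$ indices with $n(\alpha)\ge m$. By Lemma \ref{glue}, all sums $\sum c_\alpha f_\alpha$ with bounded coefficients lie in $\wap(G)$. Lemma \ref{assemble} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{isom}, it suffices to find a $\lambda$-system. Cases (i) and (ii) follow from Theorem \ref{big}. Case (iii) follows from Lemma \ref{S} and Theorem \ref{singular}. For (iv), apply Theorem \ref{big}(i) to $\lambda^+$ and take a subfamily. Cases (v) and (vi) are Theorems \ref{Egroups} and \ref{minimal}.
\end{proof}

\section{On groups with a small quotient}\label{s:last}

Cases (iv) and (vi) of Theorem \ref{main} give the following restriction. It extends one implication of Mayer's theorem from connected groups to all locally compact groups.

\begin{corollary}
If one of the quotients \eqref{four} contains no isometric copy of $\ell_\infty$, then $G$ is $\sigma$-compact and all its open subgroups are totally minimal. This applies in particular to Eberlein groups.
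\end{corollary}

The other implication of Mayer's theorem yields a dichotomy. By the Gleason--Yamabe theorem, the next statement covers all almost connected groups.

\begin{corollary}\label{Lie}
Suppose that every neighbourhood of $e$ contains a compact normal subgroup $N$ of $G$ such that $G/N$ is a Lie group. Then either $\wap(G)=\B(G)$, or $\wap(G)/\B(G)$ contains a linear isometric copy of $\ell_\infty(\kappa(G))$.
\end{corollary}

\begin{proof}
Assume that $G$ is not compact and has no $\kappa(G)$-system. Let $L=G/N$ be as in the statement, with identity component $L_0$. If the discrete group $L/L_0$ were infinite, it would have cardinality $\kappa(G)$, contrary to Theorem \ref{Egroups} and Lemma \ref{lift}. So it is finite, and $\kappa(G)=\omega$. By Theorem \ref{minimal} and Lemma \ref{lift}, $L_0$ is totally minimal. Mayer's theorem gives $\wap(L_0)=\B(L_0)$.

Each function in $\wap(L)$ is a finite sum of translates of functions in $\wap(L_0)$ extended by zero. Extension by zero maps $\B(L_0)$ into $\B(L)$ \cite[Lemma 4.1]{C82}, so $\wap(L)=\B(L)$. Finally, every $f\in\wap(G)$ is uniformly continuous, and is thus a uniform limit of its averages over such subgroups $N$. These averages come from $\wap(G/N)=\B(G/N)$. Hence $f\in\B(G)$.
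\end{proof}

\begin{remark}
We do not know whether the dichotomy of Corollary \ref{Lie} holds for every locally compact group. A counterexample $G$ would have to be of one of two kinds.
\begin{enumerate}
\item[(i)] $G$ is $\sigma$-compact, all its open subgroups are totally minimal, and it cannot be approximated by Lie groups as in Corollary \ref{Lie}.
\item[(ii)] $\kappa(G)$ is uncountable, has countable cofinality and fails (S), and $\chi(G)\ge\kappa(G)$. There is no such group under GCH. Even in this case, the quotients \eqref{four} contain $\ell_\infty(\lambda)$ for every $\lambda<\kappa(G)$.
\end{enumerate}
\end{remark}

\end{document}
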